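\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

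\begin{document}

\title[A short proof of the Kaad--Lesch theorem]{A short proof of the
Kaad--Lesch theorem on the unbounded Kasparov product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 19K35; Secondary 46L08, 47B25}
\keywords{$KK$-theory, Kasparov product, regular operators, connections}

\begin{abstract}
Kaad and Lesch showed that a correspondence between two odd unbounded Kasparov
modules yields an explicit representative of their interior Kasparov product.
We reprove this theorem under the same hypotheses, starting from the basic
properties of regular operators and the Connes--Skandalis description of the
product. Three short resolvent computations replace the reduction to the
Grassmann connection, the local global principle and Kucerovsky's criterion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Under suitable assumptions the index of $\frac{d}{dx}+A(x)$ is the spectral
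flow of the selfadjoint family $A(x)$. From the point of view of $KK$-theory
this says that a sum of two unbounded operators represents the product of their
classes. Building on work of Mesland \cite{Mes14}, Kaad and Lesch \cite{KaLe13}
proved a general theorem of this kind and applied it to Dirac--Schr\"odinger
operators on complete manifolds. This note gives a short proof of their theorem.

Let $(X,D_1)$ and $(Y,D_2)$ be odd unbounded Kasparov modules for $(A,B)$ and
$(B,C)$, with $A$ separable, and put $E=X\hot_BY$. A hermitian connection
$\nabla$ on a dense operator $*$-module $X_1\subset X$ lifts $D_2$ to an
operator $1\ot_\nabla D_2$ in $E$. The candidate for the product is
\begin{equation}\label{eq:product}
D_1\times_\nabla D_2=
\begin{pmatrix}0&D_1\ot1-i\,1\ot_\nabla D_2\\
D_1\ot1+i\,1\ot_\nabla D_2&0\end{pmatrix},
\end{equation}
with domain $\bigl(\cD(D_1\ot1)\cap\cD(1\ot_\nabla D_2)\bigr)^2\subset E^2$.
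A pair $(X_1,\nabla^0)$ is a \emph{correspondence} if, roughly, the commutators
of $1\ot_{\nabla^0}D_2$ with a dense subalgebra of $A$ are bounded and its
commutator with $D_1\ot1$ is bounded relative to $D_1\ot1$. The precise
conditions are in Definition~\ref{d:corr}.

\begin{theorem}[{Kaad--Lesch \cite[Theorem 1.1]{KaLe13}}]\label{t:main}
Let $(X_1,\nabla^0)$ be a correspondence from $(X,D_1)$ to $(Y,D_2)$ and let
$\nabla$ be an arbitrary hermitian $D_2$-connection on $X_1$. Then
$(E^2,D_1\times_\nabla D_2)$ is an even unbounded Kasparov $A$-$C$ module, and
its class in $KK(A,C)$ is the interior Kasparov product of the classes of
$(X,D_1)$ and $(Y,D_2)$.
\end{theorem}

There are three difficulties. We recall how each has been treated and say what
we do instead. Write $S=D_1\ot1$ and $T=1\ot_{\nabla^0}D_2$.

\emph{Selfadjointness and regularity of $T$.} In \cite[Sec.~5]{KaLe13} one
compresses $\diag(D_2)$ by the projection defining $X_1$, proves that the two
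have a bounded commutator, and then passes from the Grassmann connection to a
general one. See \cite{BMS16,MeRe16} for more general modules. We write down an
approximate resolvent which works directly for every connection
(Proposition~\ref{p:lift}).

\emph{Selfadjointness and regularity of the sum.} The original proof
\cite[Theorem 7.10]{KaLe12} uses the local global principle
\cite{Pie06,KaLe12}. So does a second proof, due to Lesch and Mesland and
recorded in \cite{Dun18}. The proof in \cite{LeMe19} avoids this principle by
means of uniform estimates and a convergence argument for the inverses of
$S+T+\la^{-1}TS+\mu$. We use one algebraic identity, Eq.~\eqref{eq:key}. It
shows that the relevant range contains the range of a unitary times a sum of two
resolvents, and the latter is dense for reasons of sign. No a priori estimate or
mollifier enters the proof of regularity.

\emph{Identification of the class.} Kaad and Lesch appeal to Kucerovsky's
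criterion \cite[Theorem 13]{Kuc97}, stronger forms of which are proved in
\cite[Sec.~7]{LeMe19} and \cite[Sec.~3]{Dun20}. We check the Connes--Skandalis
conditions directly. Positivity follows from two applications of
Lemma~\ref{l:positive}, which replaces one operator at a time by its arctangent
and raises no domain questions. The connection condition and the compactness of
the resolvent both come from Eq.~\eqref{eq:intertwine}.

Several ingredients are borrowed. Lemma~\ref{l:rows} adapts
\cite[Propositions 3.5 and 4.8]{KaLe13}, and the estimate \eqref{eq:lower} and
the test vectors of Lemma~\ref{l:intertwine} are variants of those in
\cite{KaLe12,KaLe13}. The idea of factoring an operator with dense range, built
from two resolvents, is due to Mesland \cite[Sec.~6.1]{Mes14}, who imposes more
restrictive commutator conditions; see also \cite[Appendix A]{MeRe16}. Resolvent
integrals go back to \cite{BaJu83}, the rescaling in the positivity argument is
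in the spirit of \cite{Kuc97,LeMe19,Dun20}, and the arctangent is used as a
normalizing function in \cite{LeMe19}. What we add is the approximate resolvent,
the identity \eqref{eq:key} under a merely relative bound, and the two-step form
of the positivity argument. Note that \cite{LeMe19} also allows commutators
bounded relative to $S$ and $T$ jointly. We do not treat that generalization.

Section~\ref{s:modules} fixes the setting, and Section~\ref{s:selfadjoint} deals
with the first two difficulties. The two assertions of Theorem~\ref{t:main} are
proved in Sections~\ref{s:cycle} and~\ref{s:class}. No result of \cite{KaLe12},
\cite{KaLe13} or \cite{Kuc97} is assumed.

\section{Operator \texorpdfstring{$*$}{*}-modules and their connections}
\label{s:modules}

\subsection{Preliminaries on regular operators}
Inner products are linear in the second variable. We write $\cL$ and $\cK$ for
adjointable and compact operators, $\cD(P)$ for the domain of $P$, and
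$\re b=\frac12(b+b^*)$. We use the functional calculus of selfadjoint regular
operators \cite[Chap.~9, 10]{Lan95} and the following elementary facts.

\begin{enumerate}
\item[(R1)] Let $P$ be densely defined and symmetric. If $P+i\la$ and $P-i\la$
have dense range for some $\la>0$, then the closure of $P$ is selfadjoint and
regular \cite[Lemmas 9.7, 9.8]{Lan95}. A selfadjoint operator has no proper
symmetric extension.
\item[(R2)] Let $P$ be selfadjoint and regular, and let $M$ be adjointable. By
the Neumann series, $P+M+i\la$ has an adjointable inverse for real
$|\la|>\|M\|$. In particular $P+M$ is selfadjoint and regular if $M=M^*$.
\item[(R3)] A bounded operator $K$ with a densely defined formal adjoint $K'$ is
adjointable. Indeed $\|K'z\|^2=\|\inn{KK'z,z}\|\le\|K\|\,\|K'z\|\,\|z\|$, so
$K'$ extends continuously.
\end{enumerate}

An \emph{unbounded Kasparov $A$-$B$ module} $(Z,P)$ consists of a countably
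generated Hilbert $B$-module $Z$ with a representation of $A$, and a selfadjoint
regular operator $P$ in $Z$, subject to two conditions. The elements of a dense
$*$-subalgebra $\cA\subset A$ preserve $\cD(P)$ and have bounded commutators
with $P$, and $a(P-i)^{-1}$ is compact for all $a\in A$. It follows that $ag(P)$
and $g(P)a$ are compact for all $g\in C_0(\R)$. The module is \emph{even} if $Z$
has a grading for which $A$ is even and $P$ is odd, and \emph{odd} if no grading
is given.

\subsection{Connections}
An \emph{operator $*$-algebra} $B_1$ is an operator space with a completely
bounded multiplication and a completely bounded involution, the latter acting on
matrices as the conjugate transpose. It is \emph{$\si$-unital} if it has a
bounded two-sided approximate unit $(u_m)_{m\ge1}$. Let $B_1^\infty$ be the
completion of the finitely supported columns over $B_1$ in the matrix norms,
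with the pairing $\inn{(b_j),(b_j')}=\sum_jb_j^*b_j'$. An \emph{operator
$*$-module} is, up to completely bounded isomorphism, a module $pB_1^\infty$,
where $p$ is a completely bounded idempotent module map which is selfadjoint for
this pairing. Hilbert modules carry their usual matrix norms.

\begin{conv}\label{c:standing}
Throughout, $(X,D_1)$ and $(Y,D_2)$ are odd unbounded Kasparov modules for
$(A,B)$ and $(B,C)$, the dense subalgebra belonging to $(X,D_1)$ is $\cA$, and
$E=X\hot_BY$. Moreover $X_1=pB_1^\infty$ is an operator $*$-module over a
$\si$-unital operator $*$-algebra $B_1$, and we assume:
\begin{enumerate}
\item[(C1)] $B_1\subset B$ is a dense $*$-subalgebra and $X_1\subset X$ is a
dense subspace. Both inclusions are completely bounded, and they respect the
module actions and inner products.
\item[(C2)] $B_1$ preserves $\cD(D_2)$, and $[D_2,\cdot\,]:B_1\to\cL(Y)$ is
completely bounded.
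\end{enumerate}
\end{conv}

For $x\in X$ define $V_x\in\cL(Y,E)$ by $V_xy=x\ot y$. The map $x\mapsto V_x$ is
completely contractive, $V_{xb}=V_xb$, and $V_x^*V_{x'}$ is the action of
$\inn{x,x'}$ on $Y$. We embed $X\hot_B\cL(Y)$ completely isometrically in
$\cL(Y,E)$ by $x\ot L\mapsto V_xL$.

\begin{dfn}
A \emph{hermitian $D_2$-connection} is a completely bounded linear map
$\nabla:X_1\to X\hot_B\cL(Y)$ such that, for $x,x'\in X_1$ and $b\in B_1$,
\begin{align}
\nabla(xb)&=\nabla(x)b+V_x[D_2,b],\label{eq:leibniz}\\
[D_2,\inn{x,x'}]&=V_x^*\nabla(x')-\nabla(x)^*V_{x'}.\label{eq:hermitian}
\end{align}
\end{dfn}

Let $Z$ be a Hilbert $C$-module and $\alpha:X_1\to\cL(Y,Z)$ a linear map. For a
row $w=(w_1,\dots,w_m)$ over $X_1$ we regard
$\alpha(w)=(\alpha(w_1),\dots,\alpha(w_m))$ as an operator $Y^m\to Z$. Thus
$\|\alpha(w)\|\le\|\alpha\|_{\mathrm{cb}}\|w\|$. In particular this defines
$V_w$ and $\nabla(w)$.

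\begin{lemma}\label{l:rows}
There is a bounded sequence of finite rows $w^m$ over $X_1$ with the following
property. If $\alpha:X_1\to\cL(Y,Z)$ is completely bounded and
$\alpha(xb)=\alpha(x)b$ for all $b\in B_1$, then $\alpha(w^m)V_{w^m}^*$ converges
strongly to a bounded operator $\hat\alpha:E\to Z$ with
$\hat\alpha(x\ot y)=\alpha(x)y$. In particular $V_{w^m}V_{w^m}^*\to1$ strongly.
\end{lemma}

\begin{proof}
Put $w^m_j=p(e_ju_m)$ for $1\le j\le m$, where $e_ju_m$ is the column with the
single entry $u_m$ in place $j$. The row $w^m$ is the image under $p$ of the
matrix $1_m\ot u_m$, so $\|w^m\|\le\|p\|_{\mathrm{cb}}\|u_m\|$. For
$x=(b_j)\in X_1$,
\[
x_m:=\sum_jw^m_j\inn{w^m_j,x}
=p\,(u_mu_m^*b_1,\dots,u_mu_m^*b_m,0,\dots)\longrightarrow x
\quad\text{in }X_1 .
\]
Indeed, left multiplication by $1_m\ot u_mu_m^*$ is uniformly bounded on
$B_1^\infty$ and tends to the identity on finitely supported columns. Hence
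$\alpha(w^m)V_{w^m}^*(x\ot y)=\alpha(x_m)y\to\alpha(x)y$. The operators
$\alpha(w^m)V_{w^m}^*$ are uniformly bounded and these tensors span a dense
subspace, so the convergence holds on all of $E$.
\end{proof}

\section{Selfadjointness and regularity}\label{s:selfadjoint}

\subsection{The lift of \texorpdfstring{$D_2$}{D2}}
Let $\cD_0\subset E$ be the span of the vectors $x\ot y$ with $x\in X_1$ and
$y\in\cD(D_2)$. Given a hermitian $D_2$-connection $\nabla$, put
\[
T_\nabla(x\ot y)=x\ot D_2y+\nabla(x)y .
\]
Eq.~\eqref{eq:hermitian} says that
$\inn{T_\nabla(x\ot y),x'\ot y'}=\inn{x\ot y,T_\nabla(x'\ot y')}$. Since $\cD_0$
is dense, $T_\nabla$ is a well-defined symmetric operator on $\cD_0$. We denote
its closure by $1\ot_\nabla D_2$.

\begin{prop}\label{p:lift}
The operator $1\ot_\nabla D_2$ is selfadjoint and regular. The operators
belonging to two hermitian $D_2$-connections differ by a selfadjoint element of
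$\cL(E)$.
\end{prop}

\begin{proof}
Let $w=w^m$ run through the rows of Lemma~\ref{l:rows}, and choose $c>0$ with
$\|V_w\|,\|\nabla(w)\|\le c$ for all $m$. Let $\la=\pm2c^2$ and let $D_2$ act
diagonally on $Y^m$. For $z\in E$ the vector $V_w(D_2+i\la)^{-1}V_w^*z$ lies in
$\cD_0$, and
\[
(T_\nabla+i\la)\,V_w(D_2+i\la)^{-1}V_w^*z
=V_wV_w^*z+\nabla(w)(D_2+i\la)^{-1}V_w^*z .
\]
The first term on the right tends to $z$, and the second has norm at most
$\frac12\|z\|$. So every $z$ has distance at most $\frac12\|z\|$ from the range
of $T_\nabla+i\la$. By Riesz's lemma this range is dense, and (R1) applies.

For a second connection $\nabla'$, Eq.~\eqref{eq:leibniz} shows that
Lemma~\ref{l:rows} applies to $\alpha=\nabla-\nabla'$. Thus
$T_\nabla-T_{\nabla'}$ extends to the bounded operator $\hat\alpha$, which is
symmetric by continuity.
\end{proof}

\begin{remark}\label{r:same}
We check that $1\ot_\nabla D_2$ is the operator of \cite[Theorem 5.4]{KaLe13},
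domain included. There $(Y,D_2)$ is assumed to be essential, so that
$J(x\ot y)=(b_jy)_j$, for $x=(b_j)$, is an adjointable isometry $E\to Y^\infty$
and the Grassmann connection is defined. The latter is $J^*\delta$, where
$\delta:X_1\to\cL(Y,Y^\infty)$ is the completely bounded map
$\delta(x)=([D_2,b_j])_j$. Put $\alpha=\delta-J\nabla$. By \eqref{eq:leibniz},
Lemma~\ref{l:rows} applies to $\alpha$, and the operator of loc.~cit.\ is
\[
T'=J^*\diag(D_2)J-J^*\hat\alpha,\qquad \cD(T')=J^{-1}\cD(\diag(D_2)).
\]
Truncating columns, we find $\diag(D_2)J=JT_\nabla+\hat\alpha$ on $\cD_0$. Hence
the bounded operator $J^*\hat\alpha$ is symmetric, and so is $T'$. Since
$\diag(D_2)$ is closed, the same identity shows that $T'$ extends
$1\ot_\nabla D_2$. By (R1) the two are equal.
\end{remark}

\subsection{The sum}
We need one observation about bounded operators on a Hilbert module.

\begin{lemma}\label{l:dense}
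Let $W$ and $R$ be adjointable with $\re W\ge RR^*$. If $R$ has dense range,
then so has $W$.
\end{lemma}

\begin{proof}
For $\eps>0$ we have $\re(W+\eps)\ge\eps$, so $Q=(W+\eps)^{-1}$ exists and
$\|Q\|\le1/\eps$. Now
\[
QRR^*Q^*\le Q\,\re(W+\eps)\,Q^*=\re Q\le1/\eps .
\]
Therefore $\|R-WQR\|=\eps\|QR\|\le\sqrt\eps$.
\end{proof}

From now on, operators on a module $Z$ act diagonally on $Z^2$, and
\[
\si_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\si_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Let $S$ and $T$ be selfadjoint regular operators in a Hilbert module $E$, and
put $R=(S+i)^{-1}$. Consider the following hypothesis.
\begin{enumerate}
\item[(H)] There is a core $\cE$ for $T$ such that $R\cE\subset\cD(T)$,
$TR\cE\subset\cD(S)$, and $[S,T]R:\cE\to E$ extends to a bounded operator $K$.
\end{enumerate}
On $\cE$ we then have $K=(S+i)TR-T$. Since $T$ is closed, it follows that
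\begin{equation}\label{eq:comm}
R\,\cD(T)\subset\cD(T)\qquad\text{and}\qquad TR=R(T+K)\ \text{ on }\cD(T).
\end{equation}
Consequently $ST$ and $TS$ are defined on the dense submodule $\cF=R\,\cD(T)$,
and there $[S,T]=K(S+i)$. The operator $K$ has the formal adjoint $R^*[T,S]$ on
$\cF$, so it is adjointable by (R3).

\begin{theorem}\label{t:sum}
Assume \textup{(H)} and let $M=M^*\in\cL(E)$. Put $s=S\si_1$. Then
$D=s+(T+M)\si_2$ is selfadjoint and regular on $(\cD(S)\cap\cD(T))^2$, and there
is $c\ge0$ such that
\begin{equation}\label{eq:lower}
\re\inn{sz,Dz}\ge\tfrac12\inn{sz,sz}-c\inn{z,z},\qquad z\in\cD(D).
\end{equation}
\end{theorem}

\begin{proof}
Put $t=T\si_2$ and let $D_0$ be the symmetric operator $s+t$ on $\cF^2$.

\emph{Step 1: the closure of $D_0$ is selfadjoint and regular.} Fix
$\la>\|K\|$. By (R2) the operator $G=(t+K\si_2+i\la)^{-1}$ is adjointable, with
range $\cD(T)^2$. So $RG$ maps $E^2$ into $\cF^2$, and \eqref{eq:comm} gives
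$(t+i\la)RG=R$. The operator $U=(s+i)R$ is unitary, because $s$ and $S$ commute
and $s^2=S^2$. Also $R=U(s+i)^{-1}$. Hence
\begin{equation}\label{eq:key}
(D_0+i+i\la)\,RG=UG+R=U\bigl(G+(s+i)^{-1}\bigr).
\end{equation}
For $z\in E^2$ and $u=Gz$ we have
\[
\re\inn{z,iGz}=\la\inn{u,u}+\re\inn{K\si_2u,iu}\ge0 .
\]
Moreover $\re\bigl(i(s+i)^{-1}\bigr)=(1+s^2)^{-1}=RR^*$. Thus
$W=i\bigl(G+(s+i)^{-1}\bigr)$ satisfies $\re W\ge RR^*$ and has dense range by
Lemma~\ref{l:dense}. By \eqref{eq:key}, $D_0+i(1+\la)$ has dense range. So has
$D_0-i(1+\la)$, because $\gamma D_0\gamma=-D_0$. Now apply (R1).

\emph{Step 2: the domain.} By Step 1 and (R2), the closure $D'$ of
$D|_{\cF^2}$ is selfadjoint and regular. On $\cF^2$ we have
\[
st+ts=\si_1\si_2[S,T]=-\si_2Ks+i\si_1\si_2K .
\]
With $N_1=(M-\frac12K^*)\si_2$ and $N_2=\frac i2\si_1\si_2K$ this gives
\[
\re\inn{sz,Dz}=\inn{sz,sz}+\re\inn{sz,N_1z}+\re\inn{z,N_2z},\qquad z\in\cF^2.
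\]
Since $2\re\inn{u,v}\ge-\inn{u,u}-\inn{v,v}$, we obtain \eqref{eq:lower} on
$\cF^2$ with $c=\frac12\|N_1\|^2+\|N_2\|$. Taking norms yields
$\|sz\|\le2\|Dz\|+\sqrt{2c}\,\|z\|$. So a sequence in $\cF^2$ which is Cauchy in
the graph norm of $D$ is Cauchy in the graph norms of $s$ and of
$t=D-s-M\si_2$. Hence $D'\subset D$, and \eqref{eq:lower} holds on $\cD(D')$. As
$D$ is symmetric, $D=D'$.
\end{proof}

\section{The product is an unbounded Kasparov module}\label{s:cycle}

We return to Convention~\ref{c:standing} and let $S=D_1\ot1$. This is the
selfadjoint regular operator in $E$ for which the algebraic tensor product of
$\cD(D_1)$ and $Y$ is a core. It satisfies $g(S)=g(D_1)\ot1$ for bounded
continuous $g$ \cite[Chap.~9, 10]{Lan95}.

\begin{dfn}[{\cite[Definition 6.3]{KaLe13}}]\label{d:corr}
Let $\nabla^0$ be a hermitian $D_2$-connection and $T=1\ot_{\nabla^0}D_2$. The
pair $(X_1,\nabla^0)$ is a \emph{correspondence} from $(X,D_1)$ to $(Y,D_2)$ if,
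in addition to (C1) and (C2), the following hold.
\begin{enumerate}
\item[(C3)] Each $a\in\cA$ preserves $\cD(T)$, and $[T,a]$ is bounded.
\item[(C4)] $S$ and $T$ satisfy (H).
\end{enumerate}
\end{dfn}

Kaad and Lesch require slightly more, namely that $(Y,D_2)$ be essential and
that (H) hold with $(S-i\mu)^{-1}$ in place of $R$ for every real $\mu\ne0$. We
only need the case $\mu=-1$, and essentiality occurs only in
Remark~\ref{r:same}.

Fix a correspondence and a hermitian $D_2$-connection $\nabla$. By
Proposition~\ref{p:lift}, $1\ot_\nabla D_2=T+M$ with $M=M^*\in\cL(E)$. The
operator \eqref{eq:product} is therefore
\[
D:=D_1\times_\nabla D_2=S\si_1+(T+M)\si_2 ,
\]
and Theorem~\ref{t:sum} applies to it. Let $d=D_2\si_2$, acting in $Y^2$.

\begin{lemma}\label{l:intertwine}
For each $x$ in the dense subspace $X_2=(D_1+i)^{-1}X_1$ of $X$ there is
$L_x\in\cL(Y^2,E^2)$ such that, for all real $\la\ne0$,
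\begin{equation}\label{eq:intertwine}
(D+i\la)^{-1}V_x-V_x(d+i\la)^{-1}=-(D+i\la)^{-1}L_x(d+i\la)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=(D_1+i)^{-1}\xi$ with $\xi\in X_1$, so that $V_x=RV_\xi$ and
$SV_x=V_{D_1x}$. For $y\in\cD(D_2)$ we have $V_\xi y\in\cD_0$. By
\eqref{eq:comm}, $V_xy\in\cD(T)$ and
\[
TV_xy=R(T+K)V_\xi y=V_xD_2y+R\bigl(\nabla^0(\xi)+KV_\xi\bigr)y .
\]
So $V_x$ maps $\cD(d)$ into $\cD(D)$, and on $\cD(d)$
\[
DV_x-V_xd=L_x:=V_{D_1x}\si_1+\bigl(R\nabla^0(\xi)+RKV_\xi+MV_x\bigr)\si_2 .
\]
Multiply by $(D+i\la)^{-1}$ on the left and by $(d+i\la)^{-1}$ on the right.
\end{proof}

\begin{theorem}\label{t:cycle}
With the grading $\gamma$, the pair $(E^2,D)$ is an even unbounded Kasparov
$A$-$C$ module.
\end{theorem}

\begin{proof}
The module $E$ is countably generated because $X$ and $Y$ are. The operator $D$
is odd, and it is selfadjoint and regular by Theorem~\ref{t:sum}. Each
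$a\in\cA$ preserves $\cD(S)$, with $[S,a]=[D_1,a]\ot1$. Together with (C3) this
shows that $a$ preserves $\cD(D)$ and that $[D,a]$ is bounded.

For $b\in B$ the operator $(d+i)^{-1}b$ is compact. By \eqref{eq:intertwine},
$(D+i)^{-1}V_{xb}$ is then compact for $x\in X_2$. The vectors $xb$ are dense in
$X$, so $(D+i)^{-1}V_x$ is compact for every $x\in X$. The operators
$V_xV_{x'}^*$ span a dense subspace of $\cK(X)\ot1$. Therefore
$(D+i)^{-1}(k\ot1)$ is compact for every $k\in\cK(X)$.

Now let $a\in A$ and $Q=a(D-i)^{-1}$. Then $k=a^*a(D_1-i)^{-1}$ lies in
$\cK(X)$, and
\[
Q^*Q=(D+i)^{-1}(k\ot1)\cdot(S-i)(D-i)^{-1}.
\]
The factor $(S-i)(D-i)^{-1}$ is bounded by the closed graph theorem and
adjointable by (R3). Hence $Q^*Q$ is compact, and so is $Q$.
\end{proof}

\section{Identification with the interior Kasparov product}\label{s:class}

Let $A$ be separable. Note that $B$ is $\si$-unital because $B_1$ is. We use the
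standard description of the Kasparov product, \cite[Appendix A]{CoSk84} or
\cite[Sec.~18.4]{Bla98}, which for two odd modules reads as follows.

\emph{Let $(X,F_1)$ and $(Y,F_2)$ be odd bounded Kasparov modules and let
$(E^2,F)$ be an even one, with $F_1$, $F_2$ and $F$ selfadjoint. Then $(E^2,F)$
represents the product of $(X,F_1)$ and $(Y,F_2)$ if}
\begin{enumerate}
\item[(P1)] \emph{$FV_x-V_xF_2\si_2$ is compact for all $x\in X$, and}
\item[(P2)] \emph{$a^*\re\bigl((F_1\ot1)\si_1F\bigr)a\ge0$ modulo $\cK(E^2)$ for
all $a\in A$.}
\end{enumerate}

To see that these are the usual connection and positivity conditions, let $e$ be
the odd generator of the Clifford algebra $\C_1$. Regard the first module as
$(X\ot\C_1,F_1\ot e)$ over $(A,B\ot\C_1)$, and the second as $(Y^2,F_2\si_2)$
over $(B\ot\C_1,C)$, with $e$ acting as $\si_1$. Their tensor product is $E^2$,
and $F_1\ot e$ becomes $(F_1\ot1)\si_1$. The vectors $x\ot1$ and $x\ot e$ give
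the operators $V_x$ and $V_x\si_1$, and for both the connection condition is
(P1) together with its adjoint. The signs agree with those of
\cite[Sec.~7]{KaLe13}.

If $(Z,P)$ is an unbounded Kasparov module, then $(Z,P(1+P^2)^{-1/2})$ is a
bounded one \cite{BaJu83}, and this defines the class of $(Z,P)$. For $r>0$ put
\[
f_r(x)=\tfrac2\pi\arctan(x/r).
\]
Since $f_r(x)-x(1+x^2)^{-1/2}$ lies in $C_0(\R)$, the pair $(Z,f_r(P))$ is a
Kasparov module with the same class. For every selfadjoint regular $P$ and
$N>r$,
\begin{equation}\label{eq:arctan}
f_r(P)-f_N(P)=\frac1\pi\int_{r\le|\la|\le N}(P+i\la)^{-1}\,d\la .
\end{equation}
Moreover $f_N(P)\to0$ strongly as $N\to\infty$, because $\|f_N(P)\|\le1$ and
$\|f_N(P)z\|\le\|Pz\|/N$ for $z\in\cD(P)$.

\begin{lemma}\label{l:positive}
Let $P$ be selfadjoint and regular, and let $H$ be symmetric with
$\cD(P)\subset\cD(H)$. Suppose that $c\ge0$ and
$\re\inn{Pu,Hu}\ge-c\inn{u,u}$ for all $u\in\cD(P)$. Then, for $r>0$,
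\[
\re\inn{f_r(P)z,Hz}\ge-\frac cr\,\inn{z,z},\qquad z\in\cD(H).
\]
\end{lemma}

\begin{proof}
Put $u=(P+i\la)^{-1}z$. Since $\inn{Hu,u}$ is selfadjoint,
\[
\re\inn{u,Hz}=\re\inn{Hu,(P+i\la)u}=\re\inn{Hu,Pu}
\ge-c\inn{u,u}\ge-\frac c{\la^2}\inn{z,z}.
\]
Integrate as in \eqref{eq:arctan} and let $N\to\infty$, using
$\frac1\pi\int_{|\la|\ge r}\la^{-2}\,d\la\le\frac1r$.
\end{proof}

\begin{theorem}\label{t:class}
The module $(E^2,D)$ represents the interior Kasparov product of $(X,D_1)$ and
$(Y,D_2)$.
\end{theorem}

\begin{proof}
We verify (P1) and (P2) for $F=f_1(D)$ and $F_j=f_1(D_j)$. Since $f_1$ is odd,
$F_2\si_2=f_1(d)$ and $(F_1\ot1)\si_1=f_1(s)$, where $s=S\si_1$.

\emph{(P1).} Let $x\in X_2$ and $b\in B$. By \eqref{eq:arctan} and
\eqref{eq:intertwine},
\[
\bigl(FV_x-V_xf_1(d)\bigr)b
=-\frac1\pi\int_{|\la|\ge1}(D+i\la)^{-1}L_x(d+i\la)^{-1}b\,d\la .
\]
The integrand is compact, norm continuous and $O(\la^{-2})$, so the integral is
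compact. As $[f_1(d),b]$ is compact, (P1) holds for the vector $xb$. Such
vectors are dense in $X$.

\emph{(P2).} By \eqref{eq:lower}, Lemma~\ref{l:positive} applies with $P=D$ and
$H=s$. It gives
\[
\re\inn{sz,f_r(D)z}\ge-\frac cr\inn{z,z},\qquad z\in\cD(s).
\]
This is the hypothesis of the same lemma for $P=s$ and $H=f_r(D)$, with the
constant $c/r$. Applying the lemma again, now with the function $f_1$, we obtain
\[
\re\bigl(f_1(s)f_r(D)\bigr)\ge-\frac cr\qquad\text{in }\cL(E^2).
\]
For $a\in A$ the operator $(f_r(D)-F)a$ is compact, by Theorem~\ref{t:cycle} and
because $f_r-f_1\in C_0(\R)$. In $\cL(E^2)/\cK(E^2)$ we therefore have
\[
a^*\re\bigl(f_1(s)F\bigr)a=a^*\re\bigl(f_1(s)f_r(D)\bigr)a\ge-\frac cr\,\|a\|^2 .
\]
Letting $r\to\infty$ proves (P2).
\end{proof}

Theorems~\ref{t:cycle} and~\ref{t:class} together prove Theorem~\ref{t:main}.

\begin{thebibliography}{KaLe13}

\bibitem[BaJu83]{BaJu83}
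S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non
born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I
Math. \textbf{296} (1983), 875--878.

\bibitem[Bla98]{Bla98}
B.~Blackadar, \emph{$K$-theory for operator algebras}, second ed., MSRI
Publications, vol.~5, Cambridge University Press, 1998.

\bibitem[BMS16]{BMS16}
S.~Brain, B.~Mesland and W.~D. van Suijlekom, \emph{Gauge theory for spectral
triples and the unbounded Kasparov product}, J. Noncommut. Geom. \textbf{10}
(2016), 135--206.

\bibitem[CoSk84]{CoSk84}
A.~Connes and G.~Skandalis, \emph{The longitudinal index theorem for
foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.

\bibitem[Dun18]{Dun18}
K.~van den Dungen, \emph{Addendum to: Indefinite Kasparov modules and
pseudo-Riemannian manifolds}, arXiv:1807.11856.

\bibitem[Dun20]{Dun20}
K.~van den Dungen, \emph{Localisations of half-closed modules and the unbounded
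Kasparov product}, arXiv:2006.10616.

\bibitem[KaLe12]{KaLe12}
J.~Kaad and M.~Lesch, \emph{A local global principle for regular operators in
Hilbert $C^*$-modules}, J. Funct. Anal. \textbf{262} (2012), 4540--4569.

\bibitem[KaLe13]{KaLe13}
J.~Kaad and M.~Lesch, \emph{Spectral flow and the unbounded Kasparov product},
Adv. Math. \textbf{248} (2013), 495--530; arXiv:1110.1472.

\bibitem[Kuc97]{Kuc97}
D.~Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory
\textbf{11} (1997), 17--34.

\bibitem[Lan95]{Lan95}
E.~C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note
Series, vol.~210, Cambridge University Press, 1995.

\bibitem[LeMe19]{LeMe19}
M.~Lesch and B.~Mesland, \emph{Sums of regular self-adjoint operators in
Hilbert-$C^*$-modules}, J. Math. Anal. Appl. \textbf{472} (2019), 947--980;
arXiv:1803.08295.

\bibitem[Mes14]{Mes14}
B.~Mesland, \emph{Unbounded bivariant $K$-theory and correspondences in
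noncommutative geometry}, J. Reine Angew. Math. \textbf{691} (2014), 101--172;
arXiv:0904.4383.

\bibitem[MeRe16]{MeRe16}
B.~Mesland and A.~Rennie, \emph{Nonunital spectral triples and metric
completeness in unbounded $KK$-theory}, J. Funct. Anal. \textbf{271} (2016),
2460--2538.

\bibitem[Pie06]{Pie06}
F.~Pierrot, \emph{Op\'erateurs r\'eguliers dans les $C^*$-modules et structure
des $C^*$-alg\`ebres de groupes de Lie semisimples complexes simplement
connexes}, J. Lie Theory \textbf{16} (2006), 651--689.

\end{thebibliography}
\end{document}
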